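\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Endpoint variational inequalities for spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}\small
{\bf ABSTRACT\ } For $p>2n$, the $r$-variation of the spherical means on $\R^n$ is known to be $L^p$ bounded when $r>p/n$ and unbounded when $r<p/n$. We settle the critical case $r=p/n$ in every dimension $n\ge2$: the operator maps $L^{p,a_1}$ to $L^{p,a_2}$ if and only if $a_1\le p/n$ and $a_2\ge p$. In the plane this proves, in a stronger form, the restricted weak type conjecture of Beltran, Oberlin, Roncal, Seeger and Stovall. For $n\ge3$ it improves both Lorentz indices in their theorem. The main step removes the $\varepsilon$-loss from local smoothing estimates in mixed norms. We also treat jump functions and commutators with BMO functions.
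\end{minipage}
\end{center}

\section{Introduction}

A variational inequality strengthens a maximal inequality by measuring how much a family of operators fluctuates. The first one was proved for martingales by L\'epingle \cite{Lep}, and Bourgain \cite{Bou89} brought it into ergodic theory. Versions for averages, singular integrals and Radon transforms followed; see \cite{CJRW,JSW,MTX}. For most of these families the $r$-variation is bounded for every $r>2$, whatever the Lebesgue exponent. The spherical means are a basic exception.

Let $n\ge2$, let $\sigma$ be normalized surface measure on $\mathbf S^{n-1}$, and put
$$A_tf(x)=\int_{\mathbf S^{n-1}}f(x-t\theta)\,d\sigma(\theta),\qquad \mathcal A=\{A_t\}_{t>0}.$$
The $r$-variation of a scalar function $v$ is
$$V_r(v)=\sup_{t_0<\dots<t_N}\Big(\sum_{k=1}^N|v(t_k)-v(t_{k-1})|^r\Big)^{1/r},$$
and $V_r\mathcal Af(x)$ denotes the $r$-variation of $t\mapsto A_tf(x)$. By the maximal theorems of Stein \cite{St} and Bourgain \cite{Bou86}, this function of $t$ is continuous for a.e.\ $x$ whenever $f$ is locally in $L^p$ for some $p>n/(n-1)$. We may therefore use rational $t_k$ only.

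Jones, Seeger and Wright \cite{JSW} proved that $V_r\mathcal A$ is bounded on $L^p$ for all $r>2$ if $n/(n-1)<p\le2n$. For $p>2n$ they proved boundedness when $r>p/n$ and unboundedness when $r<p/n$, leaving $r=p/n$ open. Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} showed that
\begin{equation}\label{rwt}
V_{p/n}\mathcal A:L^{p,1}(\R^n)\to L^{p,\infty}(\R^n),\qquad p>2n,\quad n\ge3,
\end{equation}
and conjectured that \eqref{rwt} also holds for $n=2$. To our knowledge this conjecture has remained open, and nothing stronger than \eqref{rwt} has been proved for $n\ge3$. The sharp local smoothing theorem of Guth, Wang and Zhang \cite{GWZ} does not give the conjecture directly, since it loses an $\varepsilon$ power of the frequency.

Our approach has a parallel in the work of Chen, Ding, Hong and Liu \cite{CDHL} on variational inequalities for rough commutators. After separating long and short variations and making a Littlewood--Paley decomposition, they slice the kernel according to its height. For each slice they divide the scales at a threshold comparable to the logarithm of that height. Below the threshold an estimate without decay is affordable, and above it an $L^2$ estimate with power decay absorbs the height. We make a similar division for the level sets of the \emph{output}. At height $\alpha$, local smoothing is used only up to distances $\alpha^{-C}$, where its loss is harmless. All longer interactions are controlled in $L^2$.

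To state the resulting estimate, let $\mathcal K(\delta)$ be the set of functions $\Delta^n\varphi$ with $\varphi\in C_c^\infty(B(0,\delta))$ real and radial. For a dyadic cube $e$ of side length one and an integer $j\ge0$, put
$$\beta^\psi_{j,r}(f;e)=\sup_{x\in e}\Big(2^{-j}\int_{2^j}^{2^{j+1}}|A_t(\psi*f)(x)|^r\,dt\Big)^{1/r}.$$

\begin{theorem}\label{thm:L}
Let $n\ge2$, $2\le r<\infty$ and $\max\{r,4\}<s<\infty$. If $\psi=\psi_1*\psi_2$ with $\psi_1,\psi_2\in\mathcal K(1/2)$, then
$$\sum_{j\ge0}2^{jn}\sum_e\beta^\psi_{j,r}(f;e)^s\le C\|f\|_s^s .$$
\end{theorem}

The case $r=2$ belongs to the endpoint theory of Stein's square function \cite{LRS12,LRS14}. In the plane, interpolating such bounds with $L^\infty$ gives only $s>2r$, whereas the critical variation calls for an exponent $s<2r$. The limiting case $r=s$ is the endpoint local smoothing problem, solved by Heo, Nazarov and Seeger \cite{HNS} for $n\ge4$ and $s>2(n-1)/(n-3)$. We do not treat $r=s$.

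\begin{corollary}\label{cor:rad}
Let $1<p<4/3$, $p<v\le2$, and let $\psi$ be as in Theorem \ref{thm:L}. If $K$ is radial and vanishes on the unit ball, then
$$\|K*\psi*f\|_p\le C\Big(\sum_{j\ge0}2^{jn}\Big(2^{-jn}\int_{2^j\le|y|<2^{j+1}}|K|^v\Big)^{p/v}\Big)^{1/p}\|f\|_p .$$
\end{corollary}

For $v=p$ the middle factor would be $\|K\|_p$, as predicted by the radial multiplier conjecture \cite{GS,HNS}. When $n=2$, the interval $1<p<4/3$ is the whole conjectured range.

Our main result determines the behavior of the critical variation in the Lorentz scale.

\begin{theorem}\label{thm:M}
Let $n\ge2$, $2n<p<\infty$ and $r=p/n$. Then
\begin{equation}\label{main}
\|V_r\mathcal Af\|_{L^p}\le C\|f\|_{L^{p,r}} .
\end{equation}
For $1\le a_1,a_2\le\infty$, the operator $V_r\mathcal A$ is bounded from $L^{p,a_1}$ to $L^{p,a_2}$ if and only if $a_1\le r$ and $a_2\ge p$.
\end{theorem}

In particular \eqref{rwt} holds in the plane, while the weak type $(p,p)$ inequality fails in every dimension. The jump function behaves better. Let $N_\lambda f(x)$ be the supremum of those $N$ for which there are $s_1<t_1\le s_2<\dots\le s_N<t_N$ with $|A_{t_k}f(x)-A_{s_k}f(x)|>\lambda$ for every $k$.

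\begin{corollary}\label{cor:jump}
For $n\ge2$ and $2n<p<\infty$,
$$\sup_{\lambda>0}\big\|\lambda(N_\lambda f)^{n/p}\big\|_{L^p}\le C\|f\|_{L^{p,\infty}} .$$
\end{corollary}

Finally, for $b\in BMO(\R^n)$ let $\mathcal A_b$ be the family of commutators $bA_tf-A_t(bf)$. The conjugation method of \cite{CRW}, which \cite{CDHL} adapted to variation norms, gives the following. Here the endpoint is lost altogether.

\begin{theorem}\label{thm:N}
Let $n\ge2$ and $2n<p<\infty$. If $p/n<r<\infty$, then
$$\|V_r\mathcal A_bf\|_p\le C\|b\|_*\|f\|_p .$$
If $r\le p/n$ and $b=\log|x|$, then $V_r\mathcal A_b$ is not bounded from $L^{p,1}$ to $L^{p,\infty}$.
\end{theorem}

Several other ideas are borrowed. The grouping into clusters in Section 2 is that of Tao's $\varepsilon$-removal argument \cite{Tao}, and the $L^2$ interaction of spheres of different sizes is modeled on \cite{HNS,LRS14}. The use of a sharp function to combine scales follows \cite{See,PRS}, and the final summation is a form of an interpolation lemma in \cite{HNS}. An $L^{p,2}\to L^p$ analogue of \eqref{main} for Stein's square function appears in \cite{LRS14}.

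Sections 2, 3 and 4 contain the proofs of Theorems \ref{thm:L}, \ref{thm:M} and \ref{thm:N}, respectively. We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $n$, the exponents, $\varepsilon$, and finitely many derivatives of the fixed smooth kernels. The uncentered maximal operator over cubes is $M$, and $M_sf=(M|f|^s)^{1/s}$. The mean of $h$ over a cube $I$ is $\langle h\rangle_I$.

\section{Proof of Theorem \ref{thm:L}}

\subsection{Three lemmas}

We use local smoothing in the following standard form. If $q\ge4$, $\varepsilon>0$, $\lambda\ge1$ and $\widehat g$ is supported where $|\xi|\approx\lambda$, then
\begin{equation}\label{LS}
\|A_tg\|_{L^q(\R^n\times[1,2])}\lesssim\lambda^{-n/q+\varepsilon}\|g\|_q .
\end{equation}
For $n=2$ this is due to Guth, Wang and Zhang \cite{GWZ}. For $n\ge3$ it follows from the decoupling theorem of Bourgain and Demeter \cite{BD} by Wolff's argument \cite{W}, because $2(n+1)/(n-1)\le4$.

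\begin{lemma}\label{lem:1}
Let $\psi\in\mathcal K(1)$, $2\le r<\infty$, $q=\max\{r,4\}$ and $0<\gamma<n/q$. Then
$$\sum_e\beta^\psi_{j,r}(f;e)^r\lesssim2^{-j\gamma r}\|f\|_r^r .$$
\end{lemma}

\begin{proof}
Let $P_l$ be a Littlewood--Paley projection to $|\xi|\approx2^l$. We have
$$\|A_tP_lg\|_{L^r(\R^n\times[1,2])}\lesssim2^{-l\gamma}\|g\|_r,\qquad l\in\Z.$$
This is trivial for $l<0$. For $l\ge0$ it is \eqref{LS} if $r\ge4$. If $r<4$, interpolate \eqref{LS} at $q=4$ with the $L^2$ bound $2^{-l(n-1)/2}\le2^{-ln/4}$. After rescaling,
$$\Big(2^{-j}\int_{2^j}^{2^{j+1}}\|A_tP_lg\|_r^r\,dt\Big)^{1/r}\lesssim2^{-(l+j)\gamma}\|g\|_r .$$
Let $D$ be a partial derivative of order at most $n$. The part of $D\psi$ at frequency $2^l$ has $L^1$ norm $O(\min\{2^{2nl},1\})$. Summing in $l$ gives the bound $2^{-j\gamma}\|f\|_r$ with $D\psi*f$ in place of $P_lg$. Now use $\sup_e|h|\lesssim\sum_D\int_e|Dh|$.
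\end{proof}

When the centers of the spheres stay in a small ball, the loss depends only on the size of that ball.

\begin{lemma}\label{lem:2}
Let $\psi\in\mathcal K(1)$, $q\ge4$ and $\varepsilon>0$. Let $\rho\ge4$ be a power of two and $R=2^j\ge\rho^{n+3}$. For every $x_0\in\R^n$,
$$R^n\sum_{e\subset B(x_0,\rho)}\beta^\psi_{j,q}(f;e)^q\lesssim\rho^\varepsilon\int_{R/2\le|y-x_0|\le3R}|f(y)|^q\,dy .$$
\end{lemma}

\begin{proof}
Put $U(x,t)=A_t(\psi*f)(x)$ and $g(\theta,s)=f(x_0+s\theta)$. For an interval $J$ with $2\rho$-neighborhood $J^*$, write
$$[U]_J^q=\sum_{e\subset B(x_0,\rho)}\sup_{x\in e}\int_J|U(x,t)|^qdt,\qquad
\|g\|_J^q=\int_{J^*}\int_{\mathbf S^{n-1}}|g|^q\,d\sigma\,ds .$$
The function $A_t\psi(y)$ vanishes unless $||y|-t|\le1$. Writing the sphere as a graph over its tangent plane, we get for large $t$
$$A_t\psi(y)=t^{1-n}\big(\kappa(|y|-t)+O(1/t)\big),\qquad \kappa(s)=c_n\int_{\R^{n-1}}\psi(s,z)\,dz .$$
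Suppose that $|x-x_0|\le\rho$, $t\in[R,2R]$ and $|s-t|\le2\rho$. Then
$$|x_0+s\theta-x|=s-(x-x_0)\cdot\theta+O(\rho^2/R),\qquad (s/t)^{n-1}=1+O(\rho/R).$$
In polar coordinates, $U(x,t)$ therefore differs from
$$\mathcal Rg(x,t)=|\mathbf S^{n-1}|\int_{\R}\int_{\mathbf S^{n-1}}\kappa\big(s-t-(x-x_0)\cdot\theta\big)g(\theta,s)\,d\sigma\,ds$$
by $O\big(\rho^2R^{-1}\int_{|s-t|\le2\rho}\int|g|\,d\sigma\,ds\big)$. There are $O(\rho^n)$ cubes $e$, so Young's inequality gives
\begin{equation}\label{far}
[U-\mathcal Rg]_{[R,2R]}\lesssim\rho^{3+n/q}R^{-1}\|g\|_{[R,2R]}\le\|g\|_{[R,2R]} .
\end{equation}

We use \eqref{far} twice. First take $R=R_1:=\rho^{n+3}$ and $J=[R_1,2R_1]$. Only the values of $f$ with $|y-x_0|\in J^*$ matter, so Lemma \ref{lem:1} gives $[U]_J^q\lesssim\rho^\varepsilon\|g\|_J^q$. Hence
$$[\mathcal Rg]_J^q\lesssim\rho^\varepsilon\|g\|_J^q$$
for every $g$. The operator $\mathcal R$ commutes with simultaneous translations in $s$ and $t$. This bound therefore holds for every interval of length $R_1$. Adding over such intervals, we obtain it for $J=[R,2R]$ with any dyadic $R\ge R_1$. A second use of \eqref{far} gives $[U]_{[R,2R]}^q\lesssim\rho^\varepsilon\|g\|_{[R,2R]}^q$, which implies the lemma.
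\end{proof}

For $0<\eta<1$, choose a smooth probability density $w_\eta$ on $SO(n)$, invariant under inversion and supported in $\{\|O-I\|\le\eta\}$. We require its derivatives of each fixed order to be bounded by a power of $\eta^{-1}$. Define
$$\Pi_xh(y)=\int_{SO(n)}h(x+O(y-x))\,w_\eta(O)\,dO .$$
This operator is self-adjoint and contracts every $L^p$. It commutes with convolution by radial measures and with multiplication by functions of $|y-x|$.

\begin{lemma}\label{lem:3}
Let $\psi_2\in\mathcal K(1)$. There is $C_0=C_0(n)$ such that
$$|\langle\psi_2*\Pi_xg,\psi_2*\Pi_{x'}g'\rangle|\lesssim\eta^{-C_0}|x-x'|^{-(n-1)/2}\|g\|_2\|g'\|_2 .$$
\end{lemma}

\begin{proof}
The operator $\Pi_0$ commutes with the Fourier transform. On each sphere about the origin it acts by one smooth kernel $k(\theta,\omega)$, whose derivatives are bounded by powers of $\eta^{-1}$. By Plancherel's theorem it suffices to bound, uniformly in $\tau>0$, the operator on $L^2(\mathbf S^{n-1})$ with kernel
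$$\widehat{\psi_2}(\tau e_1)^2\int k(\theta,\omega)e^{i\tau(x-x')\cdot\omega}k(\omega,\theta')\,d\sigma(\omega).$$
By stationary phase the integral is $O\big(\eta^{-C_0}(\tau|x-x'|)^{-(n-1)/2}\big)$. Moreover $\widehat{\psi_2}(\tau e_1)^2\tau^{-(n-1)/2}$ is bounded.
\end{proof}

\subsection{The level set estimate}

By H\"older's inequality in $t$ we may assume $r=q\ge4$. Write $\beta_j=\beta^\psi_{j,q}$, and give the pair $(j,e)$ the mass $\mu(j,e)=2^{jn}$. The map $f\mapsto\beta_j(f;e)$ is sublinear and bounded on $L^\infty$. By restricted weak type interpolation, Theorem \ref{thm:L} follows from
\begin{equation}\label{level}
\mu(\mathcal X)\lesssim\alpha^{-q-\varepsilon}|F|\qquad\text{for every }\varepsilon>0 .
\end{equation}
Here $|f|\le\one_F$, $0<\alpha\le1/2$, and $\mathcal X$ is any finite set of pairs with $\beta_j(f;e)>\alpha$.

Let $\Lambda_0$ be a large constant depending on $n,\psi_1,\psi_2$. Call a power of two $\Lambda\ge\max\{\Lambda_0,1/\alpha\}$ \emph{admissible} if, for every $j$, each ball of radius $2^j$ contains at most $\Lambda$ centers of cubes $e$ with $(j,e)\in\mathcal X$. We shall prove that
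\begin{equation}\label{claim}
\mu(\mathcal X)\lesssim\Lambda^\varepsilon\alpha^{-q}|F|\qquad\text{for every admissible $\Lambda$ and every }\varepsilon>0 .
\end{equation}

Assume this for the moment, and take the least admissible $\Lambda$. Either $\Lambda\lesssim1/\alpha$, or some ball of radius $2^j$ contains more than $\Lambda/2$ centers of scale $j$. In the second case, apply \eqref{claim} with $\varepsilon=1/2$ to those pairs alone, with $f$ restricted to a fixed dilate of the ball. This gives $\Lambda2^{jn}\lesssim\Lambda^{1/2}\alpha^{-q}2^{jn}$. In both cases $\Lambda\lesssim\alpha^{-2q}$, so \eqref{claim} implies \eqref{level}.

We turn to \eqref{claim}. Let $0<\varepsilon<1$ and $L=\lceil1/\varepsilon\rceil$, and fix an integer $C_1\ge2(3C_0+q+n+3)$. Put
$$\rho_0=\Lambda,\qquad\rho_l=\rho_{l-1}^{C_1}\quad(1\le l\le L),\qquad\varepsilon'=\varepsilon C_1^{-L}.$$
Thus $\rho_L^{\varepsilon'}=\Lambda^\varepsilon$.

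\medskip
\noindent{\bf The scales $2^j<\rho_L$.} By Lemma \ref{lem:1}, the pairs of scale $j$ have mass $O(2^{j\varepsilon'}\alpha^{-q}|F|)$. The sum over $2^j<\rho_L$ is $O(\Lambda^\varepsilon\alpha^{-q}|F|)$. We discard these pairs.

\medskip
\noindent{\bf Clusters.} For a remaining pair $(j,e)$, let $N_l$ count the pairs $(j,e')\in\mathcal X$ whose centers are within distance $\rho_l$ of the center of $e$. Admissibility gives $N_L\le\Lambda$. Define the \emph{type} of $(j,e)$ as the least $l\ge1$ for which $N_l\le\Lambda^{l/L}$. Then also $N_{l-1}\ge\Lambda^{(l-1)/L}$. It suffices to treat the set $\mathcal X'$ of pairs with one fixed type $l$ and one fixed residue of $j$ modulo $7$. Put $\rho=\rho_{l-1}$.

For each $j$, choose a maximal family of centers from $\mathcal X'$ of scale $j$ with mutual distances greater than $2\rho$. List all the chosen centers as $x_i$, and let $R_i=2^j$ be the corresponding scale. Every cube of $\mathcal X'$ lies in some $B(x_i,4\rho)$ with the same scale.

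At a given scale, the closed balls of radius $\rho$ about the $x_i$ are disjoint, and each contains at least $\Lambda^{(l-1)/L}$ centers from $\mathcal X$. The closed ball of radius $\rho_l$ about $x_i$ contains at most $\Lambda^{l/L}$. Consequently
\begin{equation}\label{near}
\#\{i':R_{i'}=R_i,\ |x_{i'}-x_i|\le\rho_l/2\}\le\Lambda^{1/L}.
\end{equation}

\medskip
\noindent{\bf Estimate of a single cluster.} Take $\eta=\rho^{-3}$, write $\Pi_i=\Pi_{x_i}$, and set
$$g_i=\one_{\{R_i/2\le|y-x_i|\le3R_i\}}\,\Pi_i(\psi_2*f),\qquad S=\sum_i\|g_i\|_2^2 .$$
Since $|f|\le1$, both $g_i$ and the spatial gradient of $A_t(\psi*f)$ are $O(1)$. Also
$$A_t\big(\psi_1*\Pi_i(\psi_2*f)\big)=\Pi_iA_t(\psi*f).$$
On $B(x_i,4\rho)$ this differs from $A_t(\psi*f)$ by $O(\rho\eta)$. The difference is at most $\alpha/2$ when $\Lambda_0$ is large, because $\rho\ge\Lambda$.

Apply Lemma \ref{lem:2} to $\psi_1$ and $\Pi_i(\psi_2*f)$, with radius $4\rho$. This is allowed since $R_i\ge\rho_L\ge(4\rho)^{n+3}$. Using $\|g_i\|_q^q\lesssim\|g_i\|_2^2$ and summing in $i$, we obtain
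\begin{equation}\label{muS}
\sum_iR_i^n\le\mu(\mathcal X')\lesssim\rho^{\varepsilon'}\alpha^{-q}S .
\end{equation}

\medskip
\noindent{\bf Estimate of $S$.} Put $h_i=\psi_2*\Pi_ig_i$. By self-adjointness,
\begin{equation}\label{dual}
S=\Big\langle f,\sum_ih_i\Big\rangle\le|F|^{1/2}\Big\|\sum_ih_i\Big\|_2 .
\end{equation}
Expand the square of the last norm. Fix $i$, and consider the indices $i'$ with $R_{i'}\le R_i$. Write $R=R_i$, $R'=R_{i'}$ and $D=|x_i-x_{i'}|$. There are three cases.

(i) $R'=R$ and $D\le\rho_l/2$. Use $|\langle h_i,h_{i'}\rangle|\lesssim\|g_i\|_2^2+\|g_{i'}\|_2^2$. By \eqref{near}, all these terms, summed also over $i$, contribute $O(\Lambda^{1/L}S)$.

(ii) $R'=R$ and $D>\rho_l/2$. The inner product vanishes unless $D\le8R$, which leaves $O(\Lambda)$ indices $i'$. By Lemma \ref{lem:3} their contribution is $O(\eta^{-C_0}\Lambda\rho_l^{-1/2}R^n)$.

(iii) $R'<R$, and hence $R'\le R/128$. The function $\psi_2*h_{i'}$ is supported in $B(x_{i'},4R')$. The inner product therefore vanishes unless $R/4\le D\le4R$. It is unchanged if $g_i$ is restricted to the shell $||y-x_i|-D|\le4R'$, which has measure $O(R^{n-1}R')$. Lemma \ref{lem:3} gives
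$$|\langle h_i,h_{i'}\rangle|\lesssim\eta^{-C_0}R^{-(n-1)/2}(R^{n-1}R')^{1/2}(R')^{n/2}=\eta^{-C_0}(R')^{(n+1)/2}.$$
For a given $R'$ there are $O(\Lambda(R/R')^n)$ such indices. Summing over dyadic $R'\ge\rho_L\ge\rho_l$, we again get $O(\eta^{-C_0}\Lambda\rho_l^{-1/2}R^n)$.

Combine the three cases with \eqref{muS}, recalling that $\alpha^{-1}\le\Lambda\le\rho$. The choice of $C_1$ yields
$$\Big\|\sum_ih_i\Big\|_2^2\lesssim\Lambda^{1/L}S+\rho^{3C_0+q+2}\rho_l^{-1/2}S\lesssim\Lambda^\varepsilon S .$$
By \eqref{dual}, $S\lesssim\Lambda^\varepsilon|F|$. Then \eqref{muS} gives $\mu(\mathcal X')\lesssim\Lambda^{2\varepsilon}\alpha^{-q}|F|$. Since $\varepsilon$ is arbitrary, this proves \eqref{claim} and Theorem \ref{thm:L}.\qed

\begin{proof}[Proof of Corollary \ref{cor:rad}]
Let $k_j$ be the normalized $L^v$ mean of $K$ on the $j$th annulus. For $x\in e$, polar coordinates and H\"older's inequality give
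$$|K*\psi*f(x)|\lesssim\sum_j2^{jn}k_j\,\beta^\psi_{j,v'}(f;e).$$
Apply H\"older's inequality in $j$, and then Theorem \ref{thm:L} with $r=v'$ and $s=p'$. This is the asserted bound on $L^{p'}$. Duality gives it on $L^p$.
\end{proof}

\section{Proof of Theorem \ref{thm:M}}

The first two subsections apply to any $2<r<\infty$. Put $q=\max\{r,4\}$. By density and Fatou's lemma, the positive results need only be proved for $f\in C_c^\infty$.

\subsection{Long and short variations}

Choose $\psi=\psi_1*\psi_1$ with $\psi_1\in\mathcal K(1/2)$ and $\int_0^\infty\widehat\psi(\tau e_1)^2\,d\tau/\tau=1$. Write $\psi^\tau=\tau^{-n}\psi(\cdot/\tau)$. Then $\Phi=\int_1^\infty\psi^\tau*\psi^\tau\,d\tau/\tau$ is a Schwartz function with integral one. Put $\Phi_k=2^{-kn}\Phi(2^{-k}\cdot)$.

For $\tau\in[1/2,1]$ and $m\in\Z$, let $\Psi_m=\psi^{\tau2^m}$ and $f_m=\Psi_m*f$. We suppress $\tau$, as all bounds are uniform in it. Calder\'on's reproducing formula gives, for $t\in[2^k,2^{k+1}]$,
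$$A_tf=\Phi_k*f+\int_{1/2}^1\Big\{\sum_{m>k}(A_t-I)(\Psi_m*f_m)+\sum_{j\ge0}A_t(\Psi_{k-j}*f_{k-j})\Big\}\frac{d\tau}\tau .$$
This is a three-term splitting of the kind used in \cite{DR,JSW,CDHL}.

Let $\|v\|_{W_k}$ be the sum of the supremum norm and the $r$-variation of $v$ on $[2^k,2^{k+1}]$. If $v=c_k+v_k$ on $[2^k,2^{k+1})$ with constants $c_k$, then
$$V_r(v)\lesssim V_r(\{c_k\})+\Big(\sum_k\|v_k\|_{W_k}^r\Big)^{1/r}.$$
For $m>k$, the mean value theorem gives
$$\|(A_t-I)(\Psi_m*f_m)(x)\|_{W_k}\lesssim2^{k-m}Mf_m(x).$$

For the remaining terms rescale to $m=0$, and let $v(t)=A_t(\psi^\tau*g)(x)$ on $[2^j,2^{j+1}]$. Cutting this interval into unit intervals shows that $\|v\|_{W_j}\lesssim\|v\|_r+\|v'\|_r$. Darboux's equation reads
$$v''+(n-1)t^{-1}v'=A_t(\Delta\psi^\tau*g)(x).$$
Together with $\|v'\|_r\le\delta\|v''\|_r+C_\delta\|v\|_r$ for a small fixed $\delta$, it bounds $\|v'\|_r$ by the $L^r$ norms of $v$ and of the right side. Accordingly, for $m=k-j$ and $2^{-m}x\in e$, define
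$$B_{k,j}(x)=\beta_{j,r}^{\psi^\tau}\big(f_m(2^m\cdot);e\big)+\beta_{j,r}^{\Delta\psi^\tau}\big(f_m(2^m\cdot);e\big).$$
We have shown that $\|A_t(\Psi_m*f_m)(x)\|_{W_k}\lesssim2^{j/r}B_{k,j}(x)$. Therefore
\begin{equation}\label{split}
V_r\mathcal Af\lesssim V_r(\{\Phi_k*f\}_k)+\int_{1/2}^1(\mathcal Gf+\mathcal Sf)\,\frac{d\tau}\tau ,
\end{equation}
where
$$\mathcal Gf=\Big(\sum_m(Mf_m)^2\Big)^{1/2},\qquad
\mathcal Sf=\Big(\sum_k\Big(\sum_{j\ge0}2^{j/r}B_{k,j}\Big)^r\Big)^{1/r}.$$

For $1<p<\infty$ and $w\in A_p$ we have the known bounds
\begin{equation}\label{known}
\|V_r(\{\Phi_k*f\}_k)\|_{L^p(w)}+\|\mathcal Gf\|_{L^p(w)}\le C\|f\|_{L^p(w)},
\end{equation}
with $C$ controlled by $[w]_{A_p}$. The first is the weighted variational inequality of \cite{MTX} when $\Phi$ is a Gaussian, and the difference from a Gaussian is controlled by a Littlewood--Paley square function. The second follows from the weighted Littlewood--Paley and vector-valued maximal inequalities. It remains to estimate $\mathcal S$.

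\subsection{Estimate of $\mathcal S$}

The function $B_{k,j}$ is constant on dyadic cubes of side $2^{k-j}$. On a dyadic cube $Q$ of side $2^k$ it depends only on $f\one_{9Q}$. Recall that $\sum_m\|f_m\|_s^s\lesssim\|f\|_s^s$ for $s\ge2$. Rescaling Theorem \ref{thm:L} and Lemma \ref{lem:1}, we get
\begin{align}
\sum_{k,j}2^{jn}\|B_{k,j}\|_s^s&\lesssim\|f\|_s^s,&&s>q,\label{P1}\\
\sum_k\|B_{k,j}\|_r^r&\lesssim2^{-j\gamma r}\|f\|_r^r,&&0<\gamma<n/q.\label{P2}
\end{align}

Fix $s_*>q$. For $i\in\Z$, let $\mathcal Q_i$ consist of the dyadic cubes with
$$2^{i-1}<\langle|f|^{s_*}\rangle_{9Q}^{1/s_*}\le2^i,$$
and let $E_i=\{M_{s_*}f>2^{i-1}\}$. Thus $9Q\subset E_i$ for $Q\in\mathcal Q_i$. The Calder\'on--Zygmund decomposition of $|f|^{s_*}$ at height $2^{(i-1)s_*}$ gives $\int_{E_i}|f|^{s_*}\lesssim2^{is_*}|E_i|$. Define
$$B^i_{k,j}=2^{-i}B_{k,j}\sum_{Q\in\mathcal Q_i,\ \ell(Q)=2^k}\one_Q,\qquad H^i_j=\sum_k(B^i_{k,j})^r .$$

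\begin{proposition}\label{prop}
For every $s_*<s<\infty$, uniformly in $i$,
$$\sum_{j\ge0}2^{jn}\int(H^i_j)^{s/r}\lesssim|E_i| .$$
\end{proposition}

We first deduce \eqref{main}. Let $p=nr$. Since $r>2$ and $n\ge2$, we can choose $q<s_*<s_0<p<s_1$. Put
$$G_i=\sum_j2^{jn}\big((H^i_j)^{s_0/r}+(H^i_j)^{s_1/r}\big).$$
Then $\int G_i\lesssim|E_i|$, and $(H^i_j)^{1/r}\le\min_{\nu=0,1}(2^{-jn}G_i)^{1/s_\nu}$. As $1/r=n/p$, summing two geometric series gives the pointwise bound
$$\sum_j2^{j/r}(H^i_j)^{1/r}\lesssim G_i^{1/p}.$$
For each $k$ and $x$, at most one index $i$ contributes. Minkowski's inequality therefore yields
$$(\mathcal Sf)^r=\sum_i2^{ir}\sum_k\Big(\sum_j2^{j/r}B^i_{k,j}\Big)^r\lesssim\sum_i2^{ir}G_i^{1/n}.$$
Taking $L^n$ norms and using $s_*<p$, we conclude that
$$\|\mathcal Sf\|_p^r\lesssim\sum_i2^{ir}|E_i|^{r/p}\approx\|M_{s_*}f\|_{L^{p,r}}^r\lesssim\|f\|_{L^{p,r}}^r .$$
Since $L^{p,r}\subset L^p$, this estimate, \eqref{split} and \eqref{known} prove \eqref{main}.

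\begin{proof}[Proof of Proposition \ref{prop}]
Choose $n/s<\gamma<n/q$. Applying \eqref{P1} to $f\one_{E_i}$ and to $f\one_{9Q}$, respectively, gives
\begin{gather}
\sum_{k,j}2^{jn}\|B^i_{k,j}\|_{s_*}^{s_*}\lesssim|E_i|,\label{A}\\
\big\langle(B^i_{k,j})^{s_*}\big\rangle_Q\lesssim2^{-jn}\qquad\text{for dyadic $Q$ with }\ell(Q)=2^k.\label{B}
\end{gather}
Let $I$ be a dyadic cube of side $2^l$. Apply \eqref{P2} to $f\one_{9Q}$ for each maximal cube $Q\in\mathcal Q_i$ contained in $I$. These cubes are disjoint and lie in $E_i$. As $r<s_*$, we obtain
\begin{equation}\label{C}
\sum_{k\le l}\int_I(B^i_{k,j})^r\lesssim2^{-j\gamma r}|I\cap E_i| .
\end{equation}

The terms of $H^i_j$ with $k\ge l+j$ are constant on $I$. Hence the dyadic sharp maximal function satisfies
$$(H^i_j)^\#\lesssim2^{-j\gamma r}M\one_{E_i}+\sum_{1\le\nu<j}Y_\nu,\qquad
Y_\nu(x)=\sup_{l}\ \sup_{I\ni x,\ \ell(I)=2^l}\big\langle(B^i_{l+j-\nu,j})^r\big\rangle_I .$$
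Let $k=l+j-\nu$. The cube $I$ occupies the fraction $2^{(\nu-j)n}$ of its ancestor of side $2^k$. So \eqref{B} gives $\langle(B^i_{k,j})^{s_*}\rangle_I\lesssim2^{-\nu n}$. Replacing the supremum by a sum and using H\"older's inequality,
$$\int Y_\nu^{s/r}\le\sum_l\sum_{\ell(I)=2^l}|I|\big\langle(B^i_{l+j-\nu,j})^{s_*}\big\rangle_I^{s/s_*}
\lesssim2^{-\nu n(s/s_*-1)}\sum_k\|B^i_{k,j}\|_{s_*}^{s_*}.$$
The $L^{s/r}$ norms of the $Y_\nu$ thus decay geometrically in $\nu$. Since $H^i_j\in L^1$ by \eqref{P2} and $s/r>1$, the Fefferman--Stein sharp function inequality applies. It gives
$$\int(H^i_j)^{s/r}\lesssim2^{-j\gamma s}|E_i|+\sum_k\|B^i_{k,j}\|_{s_*}^{s_*}.$$
Multiply by $2^{jn}$ and sum in $j$, using $\gamma s>n$ and \eqref{A}.
\end{proof}

\subsection{Necessity of the Lorentz indices}

The sufficiency in Theorem \ref{thm:M} follows from \eqref{main} and the inclusions between Lorentz spaces. For the converse, first take
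$$f(y)=|y|^{-n/p}\cos(2\pi|y|)\one_{\{1\le|y|\le N\}}.$$
Then $\|f\|_{L^{p,a_1}}\lesssim(\log N)^{1/a_1}$. If $|x|\le1/10$ and $t\in\frac12\Z\cap[2,N-1]$, then $(-1)^{2t}A_tf(x)\gtrsim t^{-1/r}$. Thus $V_r\mathcal Af\gtrsim(\log N)^{1/r}$ on a fixed ball, which forces $a_1\le r$.

Next put $y_i=10ie_1$ and
$$f(y)=\sum_{i=1}^N\cos(2\pi2^i|y-y_i|)\one_{B(y_i,3)}(y).$$
Then $\|f\|_{L^{p,a_1}}\lesssim N^{1/p}$. Using the radii in $2^{-i-1}\Z\cap[1,2]$, we get $V_r\mathcal Af\gtrsim2^{i/r}=2^{in/p}$ on $B(y_i,2^{-i}/10)$. Hence $\|V_r\mathcal Af\|_{L^{p,a_2}}\gtrsim N^{1/a_2}$, which forces $a_2\ge p$. This completes the proof of Theorem \ref{thm:M}.\qed

\begin{proof}[Proof of Corollary \ref{cor:jump}]
Let $r=p/n$, choose $2<r_0<r<r_1$, and suppose $\|f\|_{L^{p,\infty}}=1$. Then $|\{|f|>t\}|^{1/n}\lesssim t^{-r}$. Put $f^0=f\one_{\{|f|>\lambda\}}$ and $f^1=f-f^0$. Integrating the distribution functions gives
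$$\|f^\nu\|_{L^{nr_\nu,r_\nu}}^{r_\nu}\lesssim\lambda^{r_\nu-r},\qquad\nu=0,1.$$
Moreover,
$$N_\lambda f\le N_{\lambda/2}f^0+N_{\lambda/2}f^1\lesssim\sum_{\nu=0,1}\lambda^{-r_\nu}(V_{r_\nu}\mathcal Af^\nu)^{r_\nu}.$$
Applying \eqref{main} at the exponents $nr_0$ and $nr_1$ yields $\|N_\lambda f\|_n\lesssim\lambda^{-r}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}

Variation norms decrease with $r$, so for the positive part we may assume $p/n<r<p$. Then $q=\max\{r,4\}<p$. In the notation of Section 3, put
$$\mathcal B_jf=\Big(\sum_kB_{k,j}^r\Big)^{1/r}=\Big(\sum_i2^{ir}H_j^i\Big)^{1/r}.$$
Then $\mathcal Sf\le\sum_j2^{j/r}\mathcal B_jf$. For every $s>q$, Proposition \ref{prop} and the triangle inequality in $L^{s/r}$ give $\|\mathcal B_jf\|_s\lesssim2^{-jn/s}\|f\|_{L^{s,r}}$. Interpolating between two values of $s$, we get
$$\|\mathcal B_jf\|_p\lesssim2^{-jn/p}\|f\|_p .$$

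On the other hand, $|A_t\psi^\tau|+|A_t\Delta\psi^\tau|\lesssim t^{1-n}\one_{B(0,2t)}$ for $t\ge1$. This implies $\mathcal B_jf\lesssim2^j\mathcal Gf$, so $\mathcal B_j$ has norm $O(2^j)$ on $L^p(w)$ for $w\in A_p$. The operator $\mathcal B_j$ can be linearized, being a sum of norms of linear expressions in $f$. Interpolation with change of measure \cite{SW} gives
$$\|\mathcal B_jf\|_{L^p(w^\theta)}\lesssim2^{j(\theta-(1-\theta)n/p)}\|f\|_{L^p(w^\theta)},\qquad0<\theta<1 .$$
Fix $\theta$ so small that $1/r+\theta-(1-\theta)n/p<0$. Summing in $j$ and using \eqref{split} and \eqref{known}, we obtain
\begin{equation}\label{weighted}
\|V_r\mathcal Af\|_{L^p(w^\theta)}\le C\|f\|_{L^p(w^\theta)},\qquad w\in A_p,
\end{equation}
where $C$ is controlled by $[w]_{A_p}$.

We now conjugate as in \cite{CRW,CDHL}. By linearity, truncation and Fatou's lemma, we may assume that $b$ is real and bounded with $\|b\|_*\le1$. By the John--Nirenberg inequality there is $c>0$ such that $[e^{\lambda b}]_{A_p}\lesssim1$ for real $\lambda$ with $|\lambda|\le c$. Cauchy's formula gives
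$$bA_tf-A_t(bf)=\frac1{2\pi i}\int_{|z|=c\theta/p}e^{zb}A_t(e^{-zb}f)\,\frac{dz}{z^2}.$$
Take the variation in $t$ and then the $L^p$ norm. By Minkowski's inequality and \eqref{weighted} with $w=e^{p(\operatorname{Re}z)b/\theta}$, we get $\|V_r\mathcal A_bf\|_p\lesssim\|f\|_p$.

For the negative part take $b=\log|x|$ and $f(y)=\cos(2\pi|y|)\one_{\{|y|\le N\}}$. Let $1/20\le|x|\le1/10$. For $t\in\frac12\Z\cap[N/2,N-1]$, the commutators alternate in sign and have modulus at least a constant times $\log N$. Thus $V_r\mathcal A_bf\gtrsim N^{1/r}\log N$ on a fixed annulus, whereas $\|f\|_{L^{p,1}}\lesssim N^{n/p}$. Letting $N\to\infty$ excludes every $r\le p/n$.\qed

\end{document}
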